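\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\eps{\varepsilon}
\def\cP{\mathcal P}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark*}{Remark}

\title{THE TOTAL CYCLICITY OF A GENERALIZED RAYLEIGH-LI\'ENARD OSCILLATOR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact maximal number of limit cycles, in an arbitrarily large disc, of the equation
$$\ddot x+ax+bx^3-(\lambda_1+\lambda_2x^2+\lambda_3\dot x^2+\lambda_4x^4+\lambda_5\dot x^4+\lambda_6x^6)\dot x=0,$$
where $ab\neq0$ and the $\lambda_j$ are independent small parameters. Cycles born from centers and from separatrix loops are included. In the eight loop case, if $m$ cycles surround each focus alone and $k$ cycles surround all three equilibria, then $m\le5$, $k\le6$ and $m+k\le8$. All extremal distributions occur, so the maximum is $13$. In particular the exterior period annulus has cyclicity six, as conjectured by Gavrilov and Iliev. The eight loop itself has cyclicity twelve. For the truncated pendulum the exact bound is five in the whole plane. In the eight loop case the restriction to a disc is necessary: a fourteenth cycle can come from infinity.

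The proof combines a joint estimate for the zeros of elliptic integrals on the two sides of the eight loop with a rule of signs for the displacement map near the loop.
\end{abstract}

\tableofcontents

\section{Statement of the results}

Let $f_\lambda=\lambda_1+\lambda_2x^2+\lambda_3y^2+\lambda_4x^4+\lambda_5y^4+\lambda_6x^6$, where $\lambda\in\R^6$ is small. The generalized Rayleigh-Li\'enard oscillator is the planar system
\begin{equation}\label{sys}
X_\lambda:\qquad \dot x=y,\qquad \dot y=-ax-bx^3+f_\lambda(x,y)\,y .
\end{equation}
It is invariant under $\sigma(x,y)=(-x,-y)$, and $X_0$ has the Hamiltonian
$$H=\tfrac12y^2+\tfrac12ax^2+\tfrac14bx^4 .$$
There are no closed orbits if $a,b<0$. Up to scaling, three cases remain. We list them with the values $h$ of $H$ on the period annuli:
$$\begin{array}{llll}
(i)& a=b=1 &\mbox{(global center)}& h>0;\\[1mm]
(ii)& a=1,\ b=-1&\mbox{(truncated pendulum)}& 0<h<\frac14;\\[1mm]
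(iii)& a=-1,\ b=1&\mbox{(eight loop)}& -\frac14<h<0\ \mbox{ and }\ h>0 .
\end{array}$$
By \emph{the loop} we mean the two-saddle cycle at the level $h_*=\frac14$ in case (ii), and the figure eight at the level $h_*=0$ in case (iii).

Wu, Han and Chen \cite{WHC} found eight limit cycles when $\lambda_5=\lambda_6=0$. Euz\'ebio, Llibre and Tonon \cite{ELT} obtained up to twelve for the full family. The closest work to ours is that of Gavrilov and Iliev \cite{GI}. They proved that every open period annulus has cyclicity five, apart from the exterior annulus in case (iii). For that annulus they gave the upper bound six and conjectured that it is attained. Their theorem does not cover the loops, nor the simultaneous bifurcations inside and outside the eight loop. We settle these questions here.

\subsection{Limit cycles}

Closed orbits are counted with multiplicity. In case (iii) a closed orbit surrounds either a single point $(\pm1,0)$ or all three equilibria. A $\sigma$-invariant set of closed orbits has \emph{type} $(m,k)$ if $m$ of them surround only $(1,0)$ and $k$ surround all the equilibria. It then has $2m+k$ elements.

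\begin{theorem}\label{main}
Let $D$ be any disc centered at the origin. The following holds for all sufficiently small $\lambda\ne0$.
\begin{itemize}
\item[(i)] In the global center case, at most five closed orbits meet $D$.
\item[(ii)] In the truncated pendulum case, there are at most five closed orbits in the whole plane.
\item[(iii)] In the eight loop case, the type of the set of closed orbits meeting $D$ satisfies
\begin{equation}\label{types}
m\le5,\qquad k\le6,\qquad m+k\le8 .
\end{equation}
In particular, at most $13$ closed orbits meet $D$.
\end{itemize}
If $D$ is large enough, these bounds are attained by hyperbolic limit cycles for arbitrarily small $\lambda$. In case (iii) this is so for each of the four maximal solutions of \eqref{types},
$$(m,k)=(5,3),\quad(4,4),\quad(3,5),\quad(2,6).$$
\end{theorem}

Part (i) is already in \cite{GI} and is included for completeness.

\begin{corollary}\label{cor}
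With respect to the family \eqref{sys}, the open exterior period annulus in case (iii) has cyclicity exactly $6$, the eight loop has cyclicity exactly $12$, and the two-saddle cycle in case (ii) has cyclicity exactly $5$.
\end{corollary}

The first assertion is the conjecture of \cite{GI}. One might expect part (iii) of Theorem \ref{main} to hold in the whole plane, as part (ii) does. This is false.

\begin{theorem}\label{fourteen}
In case (iii) there are arbitrarily small $\lambda$ for which $X_\lambda$ has at least $14$ limit cycles.
\end{theorem}

\begin{remark*}
We do not determine the maximal number of limit cycles in the whole plane in cases (i) and (iii). That problem is no longer perturbative. Indeed, putting $x=A\xi$ and multiplying time by $A$ replaces $a$ by $aA^{-2}$ and $\lambda$ by
$$(A^{-1}\lambda_1,\ A\lambda_2,\ A^3\lambda_3,\ A^3\lambda_4,\ A^7\lambda_5,\ A^5\lambda_6).$$
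So any finite set of hyperbolic limit cycles of \eqref{sys} with $a=\lambda_1=0$, $b=1$ and \emph{arbitrary} $\lambda_2,\dots,\lambda_6$ reappears near infinity for small $\lambda$.
\end{remark*}

The next three subsections state the results from which Theorem \ref{main} is assembled.

\subsection{Reduction to a first order perturbation}

Orient the ovals of $H$ by the flow and put
$$I_k(h)=\oint_{H=h}x^ky\,dx,\qquad V_n=\{pI_2+qI_0:\ p,q\in\R[h],\ \deg p,\deg q\le n\}.$$
In case (iii) an element of $V_n$ is regarded as a function on both intervals, with the same $p$ and $q$. For $h<0$ we use the right oval.

By a \emph{symmetric family} we mean a Pfaffian equation
\begin{equation}\label{fam}
dH_t-\eps\,\eta_{t,c}=0,\qquad \mu=(t,\eps,c),
\end{equation}
with the following properties. The function $H_t$ and the one-form $\eta_{t,c}$ are $\sigma$-invariant and polynomial in $x,y,t,c$. Moreover $H_0=H$, and both $dH_t$ and $\eta_{t,c}$ vanish at the equilibria of $X_0$. The Melnikov function of the family is $M_c(h)=\oint_{H=h}\eta_{0,c}$. Let
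$$\beta(\lambda)=(\lambda_1,\ \lambda_2+3a\lambda_3,\ \lambda_3^3,\ \lambda_4+3b\lambda_3,\ \lambda_5,\ \lambda_6).$$
This is a homeomorphism of $\R^6$. Its components are the generators of the Bautin ideal found in \cite{GI}.

\begin{theorem}\label{red}
There are a symmetric family with $c\in\R^6$ and a polynomial $U_t$ with $U_0=1$ such that
$$U_t\,(dH-f_\lambda y\,dx)=dH_t-\eps\,\eta_{t,c}\qquad\mbox{whenever }\ t=\lambda_3,\ \ \eps c=\beta(\lambda).$$
The map $c\mapsto M_c$ is a linear isomorphism of $\R^6$ onto $V_2$.
\end{theorem}

This restates the third order computation of \cite{GI}, which follows Fran\c{c}oise \cite{Fr}, as a polynomial identity. In this form it remains usable at the saddles.

\subsection{Zeros of elliptic integrals}

Let $0\ne M\in V_n$. Denote by $Z$ the number of zeros of $M$ on the open interval of a period annulus, counted with multiplicity. If the annulus surrounds a single center, at which $M$ vanishes to order $l+1$, we add $l$ to this number. In case (iii) we write $Z_-$ for the interior annulus and $Z_+$ for the exterior one.

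The \emph{order} $\nu$ of $M$ at the loop is defined by
$$\nu=2j\ \mbox{ if } M\sim C|h-h_*|^j,\qquad \nu=2j-1\ \mbox{ if } M\sim C|h-h_*|^j\log|h-h_*|,$$
as $h\to h_*$, with $C\neq0$. We shall see that $\nu$ exists, and that in case (iii) it is the same on both sides of the loop.

\begin{theorem}\label{zeros}
Let $0\ne M\in V_n$.
\begin{itemize}
\item[(a)] $Z\le2n+1$ in case (i), and $Z+\nu\le2n+1$ in case (ii). In case (iii), $Z_-+\nu\le2n+1$ and $Z_++\nu\le2n+2$.
\item[(b)] In case (iii), $\ Z_-+Z_++\lfloor3\nu/2\rfloor\le3n+2$.
\item[(c)] In case (iii), let $n\le m\le2n+1$. Arbitrarily close to $h^n(4I_0-5I_2)$ there is an element of $V_n$ with $m$ simple zeros in $(-\frac14,0)$ and $3n+2-m$ simple zeros in $(0,\infty)$. All its zeros but the largest can be taken arbitrarily close to $0$.
\end{itemize}
\end{theorem}

Estimates on a single annulus go back to Petrov \cite{Pe} and to Rousseau and \.Zo\l\k{a}dek \cite{RZ}. For $n=2$ and without the term $\nu$, part (a) is essentially \cite[Theorem 6]{GI}. We give a short proof of it because we need this term. Parts (b) and (c) are what determines the distribution of the cycles.

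\subsection{The separatrix loops}

Near a two-saddle cycle or an eight loop there may be limit cycles which correspond to no zero of the Melnikov function, see \cite{CDP,GGB}. The central symmetry allows us to bound all the cycles in terms of $\nu$.

\begin{theorem}\label{loop}
Consider a symmetric family and a point $\mu_0=(0,0,c^0)$ such that $M_{c^0}$ is a nonzero element of some $V_n$, of order $\nu$ at the loop. There is a neighborhood $\mathcal N$ of the loop with the following property for all $\mu$ near $\mu_0$ with $\eps\ne0$. In case (ii), at most $\nu$ closed orbits lie in $\mathcal N$. In case (iii), the type of the set of closed orbits lying in $\mathcal N$ satisfies
$$m\le\nu,\qquad k\le\nu,\qquad m+k\le\lfloor3\nu/2\rfloor .$$
\end{theorem}

The bounds by $\nu$ are a version of Roussarie's theorem on homoclinic loops \cite{R86,R98}, and we follow his method of normal forms and compensators. The point is to treat both sides of the loop with the same coefficients, which gives the third inequality. The matching construction of cycles near a double loop by alternating signs is well known, see Han and Yu \cite{HY}.

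\section{Calculation of the Melnikov functions}

Here we prove Theorem \ref{red}. Put $\omega=(y^2-3ax^2-3bx^4)y\,dx$ and
\begin{align*}
r_1&=-3xy, & R_1&=xy^3,\\
r_2&=6x^2y^2-\tfrac32ax^4-bx^6, & R_2&=-\tfrac32x^2y^4+(\tfrac34ax^4+\tfrac12bx^6)y^2\\
&&&\qquad+\tfrac14x^6+\tfrac5{16}abx^8+\tfrac1{10}x^{10}.
\end{align*}
Direct differentiation, using $a^2=b^2=1$, gives
$$\omega=r_1dH+dR_1,\qquad r_1\omega=r_2dH+dR_2 .$$
Hence, with $U_t=1+tr_1+t^2r_2$ and $H_t=H-tR_1-t^2R_2$,
$$U_t(dH-t\omega)=dH_t-t^3r_2\omega .$$
For $t=\lambda_3$ we have $f_\lambda y\,dx=t\omega+(\beta_1+\beta_2x^2+\beta_4x^4+\beta_5y^4+\beta_6x^6)y\,dx$. So the required identity holds with
$$\eta_{t,c}=c_3r_2\omega+U_t\,(c_1+c_2x^2+c_4x^4+c_5y^4+c_6x^6)y\,dx .$$
Both $H_t$ and $\eta_{t,c}$ are $\sigma$-invariant. The forms $\omega$ and $\eta_{t,c}$ vanish on the line $y=0$. Therefore $dR_1$, $dR_2$ and $dH_t$ vanish at the equilibria, and the family is symmetric.

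We have $M_c=\sum c_i\phi_i$, where by the Appendix
\begin{equation}\label{phi}
\begin{gathered}
\phi_1=I_0,\quad \phi_2=I_2,\quad\phi_4=I_4,\quad\phi_6=I_6,\\
\phi_5=5I_4+8abI_6+3I_8,\qquad \phi_3=-\tfrac65I_6-\tfrac{72}{35}abI_8-\tfrac67I_{10}.
\end{gathered}
\end{equation}
By the recurrence \eqref{rec}, for $k=0,2$ the integral $h^iI_k$ is a nonzero multiple of $I_{k+4i}$ plus a constant linear combination of integrals of lower even index. Thus $I_0,I_2,\dots,I_{4n+2}$ span $V_n$. We shall see below that $pI_2+qI_0\equiv0$ only for $p=q=0$, so these integrals form a basis. The system \eqref{phi} is triangular in this basis, and the theorem follows. \qed

\section{Zeros of elliptic integrals}

This section is devoted to Theorem \ref{zeros}. Let $J_k=dI_k/dh=\oint x^kdx/y$ and
$$s=bh,\qquad K_0=J_0,\qquad K_2=-abJ_2,\qquad w=K_2/K_0 .$$
In all three cases the Picard-Fuchs equations (see the Appendix) read
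\begin{equation}\label{PF}
3bI_0=4sK_0+K_2,\qquad -15aI_2=4sK_0+(12s+4)K_2 .
\end{equation}
The $s$-derivatives of $bI_0$ and $-aI_2$ are $K_0$ and $K_2$. Differentiating \eqref{PF} therefore gives
\begin{equation}\label{PF2}
\frac{dK_0}{ds}=-\frac{K_2}{4s}+\frac{K_2-K_0}{4s+1},\qquad \frac{dK_2}{ds}=\frac{K_2-K_0}{4s+1}.
\end{equation}
The determinant of \eqref{PF} is $12s(4s+1)$. So for $(p,q)\neq(0,0)$ the function $M=pI_2+qI_0\in V_n$ takes the form
\begin{equation}\label{AB}
M=K_0\,(A+Bw),\qquad \deg A,\deg B\le n+1,\qquad A(0)=(A+B)(-\tfrac14)=0,
\end{equation}
with real polynomials $A(s),B(s)$, not both zero.

Let $s_*=bh_*$. The period $K_0$ is positive. It is analytic at a center and grows like $\log(1/|s-s_*|)$ at the loop. At the loop, $J_2$ in case (iii) and $J_2-J_0$ in case (ii) have finite nonzero limits. It follows that $w$ extends continuously to the finite endpoints of its interval, with
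$$w(0)=0,\qquad w(-\tfrac14)=1 .$$
It is analytic at a center. In cases (ii) and (iii) it is not rational, since $w-w(s_*)$ tends to zero like $1/\log|s-s_*|$.

The residue of \eqref{PF2} at $s=0$ is nilpotent and nonzero, so a solution holomorphic there is unique up to a factor. Hence the functions $w$ of cases (i) and (ii) are restrictions of a single function, analytic on $(-\frac14,\infty)$. In particular $w$ is never rational, and $M\not\equiv0$ in \eqref{AB}.

\subsection{A single period annulus}

A \emph{Pick function} is a holomorphic map of the upper half-plane into itself. The next lemma plays the role of \cite[Lemma 4]{GI}.

\begin{lemma}\label{pick}
For the exterior annulus of case (iii), $w$ continues to a Pick function. For all the other annuli, $-w$ does.
\end{lemma}

\begin{proof}
Continue $(K_0,K_2)$ to $\im s>0$ by \eqref{PF2}, and put $W=\im(K_2\overline{K_0})$. Along a ray $s=-\frac18+re^{i\varphi}$ with $0<\varphi<\pi$, the system \eqref{PF2} gives
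$$\frac{dW}{dr}=|K_2|^2\im\frac{e^{i\varphi}}{4s}-|K_2-K_0|^2\im\frac{e^{i\varphi}}{4s+1}
=-\frac{\sin\varphi}{32}\left(\frac{|K_2|^2}{|s|^2}+\frac{|K_2-K_0|^2}{|s+\frac14|^2}\right)<0 .$$
Except for the exterior annulus, the solution is real on $(-\frac14,0)$. Then $W=0$ at $r=0$, so $W<0$ in the upper half-plane. Thus $K_0\ne0$ and $\im w<0$ there.

For the exterior annulus, rescale $x$ by $s^{1/4}$ and $y$ by $s^{1/2}$. This shows that $s^{1/4}K_0$ and $s^{-1/4}K_2$ are holomorphic functions of $s^{-1/2}$ near $0$, with positive values at $0$. Hence $W>0$ far out on each ray. By monotonicity $W>0$ on the whole ray.
\end{proof}

The following fact is classical in rational interpolation.

\begin{lemma}\label{cheb}
Let $w$ be a non-rational Pick function which is real analytic on an open interval and continuous on its closure in $\R$. Let $A,B$ be real polynomials of degree at most $d$, not both zero. Then $A+Bw$ has at most $2d+1$ zeros on the closed interval. Here interior zeros are counted with multiplicity, and a zero at an endpoint is counted once.
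\end{lemma}

\begin{proof}
We may assume $B\ne0$. By the Nevanlinna representation \cite[Chapter II]{Do},
$$w(s)=w_0+w_1s+\int_\R\Big(\frac1{\tau-s}-\frac\tau{1+\tau^2}\Big)d\varrho(\tau),\qquad w_0\in\R,\quad w_1\ge0,$$
where $\varrho$ is a positive measure with no mass in the open interval. Its support is infinite, because $w$ is not rational. Let $B_d$ be the coefficient of $s^d$ in $B$. The divided difference of $AB+B^2w$ at interior nodes $s_1,\dots,s_{2d+2}$, repetitions allowed, annihilates polynomials of degree at most $2d$. It therefore equals
$$w_1B_d^2+\int_\R\frac{B(\tau)^2}{(\tau-s_1)\cdots(\tau-s_{2d+2})}\,d\varrho(\tau).$$
This is positive, since the number of nodes is even. By Fatou's lemma it remains positive when an endpoint is a simple node. So the nodes cannot all be zeros of $A+Bw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}(a)]
In case (i), apply Lemma \ref{cheb} to $-w$ on $[-\frac14,\infty)$. The function $A+Bw$ in \eqref{AB} has at most $2n+3$ zeros there. One of them is $s=-\frac14$, and one more, at the center $s=0$, is not counted in $Z$. Hence $Z\le2n+1$.

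In the other cases write $(A,B)=(s-s_*)^j(A_1,B_1)$, where $A_1$ and $B_1$ do not both vanish at $s_*$. Put $E_1=A_1+B_1w$. Then
$$(s-s_*)^{-j}M=E_1(s_*)K_0+B_1(s_*)\big(K_2-w(s_*)K_0\big)+o(1),\qquad s\to s_* .$$
If $E_1(s_*)\ne0$, then $j\ge1$ by \eqref{AB}, and $\nu=2j-1$. If $E_1(s_*)=0$, then $B_1(s_*)\ne0$ and $\nu=2j$. In case (iii) this does not depend on the side of the loop.

Apply Lemma \ref{cheb} to $E_1$ with $d=n+1-j$, on an interval extended slightly beyond the center if there is one. In both alternatives, $E_1$ has at most $2n+2-\nu$ zeros different from $s_*$. This is the bound for $Z_+$. For the other annuli one zero at the center is not counted in $Z$, which gives $2n+1-\nu$.
\end{proof}

\subsection{The two sides of the eight loop}

We now work in case (iii), where $s=h$. Consider on $[-\frac14,\infty)$ the function
$$g=4-\frac{5I_2}{I_0}=\frac{4h(J_0-J_2)}{I_0},$$
the second equality being a consequence of \eqref{PF}. It is continuous, and analytic except at $h=0$. Moreover
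\begin{equation}\label{gprop}
g(-\tfrac14)=-1,\qquad g\sim Ch\log\frac1{|h|}\ \ (h\to0^\pm,\ C>0),\qquad g(+\infty)=-\infty .
\end{equation}
Put $\Delta=4h(4h+1)$. By \eqref{PF} we have $J_0/I_0=(g+12h)/\Delta$ and $J_2/I_0=(3-g)/(4h+1)$. Substituting these in $g'=((4-g)J_0-5J_2)/I_0$, we get
\begin{equation}\label{ric}
\Delta g'=-g^2+(8h+4)g-12h .
\end{equation}

\begin{lemma}\label{joint}
Let $P,Q$ be real polynomials of degree at most $n$ which do not both vanish at $0$. Let $N$ be the number of zeros of $Q+Pg$ on $[-\frac14,\infty)$, where a zero at $h=0$ is counted once and the others with multiplicity. Then $N\le3n+2$.
\end{lemma}

\begin{proof}
A common factor of degree $e$ contributes at most $e$ zeros. So we may assume that $P\ne0$ and that $P,Q$ are coprime. Then the zeros in question are those of $F=g-R$, where $R=-Q/P$. By \eqref{ric},
\begin{equation}\label{lin}
\Delta F'-(8h+4-g-R)F=\frac S{P^2},
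\end{equation}
where
$$S=\Delta(PQ'-P'Q)-Q^2-(8h+4)PQ-12hP^2,\qquad \deg S\le2n+1 .$$
Let $p$ be the number of distinct roots of $P$ in $(-\frac14,0)\cup(0,\infty)$. Together with $0$, they cut $(-\frac14,\infty)$ into $p+2$ open intervals. On each of them, \eqref{lin} reads
$$(\Theta F)'=\frac{\Theta S}{\Delta P^2},\qquad \Theta=\exp\Big(-\int\frac{8h+4-g-R}{\Delta}\,dh\Big).$$
We compare the zeros of $F$ with those of $S$.
\begin{itemize}
\item On each of the $p+2$ intervals, $F$ has at most one zero more than $S$, by Rolle's theorem.
\item If $F$ has a zero of order $l\ge1$ at $-\frac14$, then $R(-\frac14)=-1$. The left side of \eqref{lin} is then asymptotic to $-(4l+4)F$, so $S$ has a zero of order exactly $l$ there.
\item If $F(0)=0$, then $Q(0)=0$, and so $S(0)=0$.
\end{itemize}
If $S\equiv0$, then $F(-\frac14)\neq0$, and on each interval $\Theta F$ is a constant. This constant is nonzero because $g$ is not rational, so $N\le1$. If $S\not\equiv0$, we obtain
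\begin{equation}\label{count}
N\le(2n+1)+(p+2)\le3n+3 .
\end{equation}

Suppose that $N=3n+3$. Then $p=n$. Thus $P$ has degree $n$, its roots are simple, and $R$ is finite at $-\frac14$, at $0$ and at infinity. In particular $F(+\infty)=-\infty$.

Assume first that $F(-\frac14)<0$. Then $F$ changes sign an even number of times. It does so at its $n$ poles and at its zeros of odd multiplicity. By \eqref{gprop} it also changes sign at $0$ if $F(0)=0$. Hence $N+n$ is even, whereas $N+n=4n+3$.

Assume now that $F(-\frac14)\ge0$, that is, $R(-\frac14)\le-1$. Near $-\frac14$ we have $\Theta\sim C(h+\frac14)^{(3-R(-1/4))/4}$, so $\Theta F\to0$ there. By Rolle's theorem, $F$ has no more zeros than $S$ on the first interval. This lowers the bound \eqref{count} by one, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}(b)]
Write $M=h^i(Q+Pg)I_0$, where $P,Q$ have degree at most $n-i$ and do not both vanish at $0$. By \eqref{gprop}, $\nu=2i$ if $Q(0)\ne0$, and $\nu=2i+1$ if $Q(0)=0$. The integral $I_0$ is positive except for a simple zero at $-\frac14$. So in both cases
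$$Z_-+Z_++\lfloor3\nu/2\rfloor=N+3i\le3(n-i)+2+3i=3n+2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}(c)]
By induction on $n$ we construct $E=Q+Pg$, with $P,Q$ of degree at most $n$, such that $E$ is close to $h^ng$ and $E(0)\ne0$. It will have at least $m$ sign changes on $(-\frac14,0)$ and at least $k=3n+2-m$ on $(0,\infty)$.

By \eqref{gprop}, $g$ changes sign at $0$ and at some positive point. So for small $e>0$ the functions $g+e$ and $g-e$ give $(m,k)=(1,1)$ and $(0,2)$. This settles the case $n=0$.

Given $E$, consider
$$\widetilde E=hE-e_1g+e_0,\qquad 0<|e_0|\ll|e_1|\ll1,\qquad e_1E(0)>0 .$$
The sign changes of $E$ persist. Since $g/h\to+\infty$ as $h\to0^\pm$, the function $hE-e_1g=h(E-e_1g/h)$ has a new sign change on each side of $0$, close to $0$. It also changes sign at $0$ itself. The constant $e_0$ moves this last sign change to whichever side we choose. So from $(m,k)$ we obtain both $(m+2,k+1)$ and $(m+1,k+2)$, which completes the induction.

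Take $M=EI_0$. By part (b), the $3n+2$ zeros found are simple and there are no others.
\end{proof}

\section{The displacement map near the loops}

Here we prove Theorem \ref{loop}. All the objects below depend analytically on $\mu$ near $\mu_0$, and all estimates are uniform in $\mu$. Fix an integer $N\geq1$ with $2N\ge\nu$. Let $O$ be the saddle $(1,0)$ in case (ii) and the saddle $(0,0)$ in case (iii).

\subsection{A normal form}

\begin{lemma}\label{normal}
There are analytic coordinates $(u,v)$ centered at $O$ in which \eqref{fam} is generated by the vector field
$$X=u\partial_u-(1-\eps\chi)v\partial_v,\qquad \chi=\alpha_1+\alpha_2z+\dots+\alpha_Nz^{N-1}+z^Nr(u,v),$$
where $z=uv$ and the $\alpha_j$ depend only on $\mu$. The chart and $r$ are holomorphic for $|u|,|v|\le2$. For $\eps=0$ we have $z=\kappa(H_t-H_t(O))$ with a constant $\kappa>0$. In case (iii), $\sigma(u,v)=(-u,-v)$.
\end{lemma}

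\begin{proof}
By the Morse lemma, $H_t-H_t(O)=uv$, where we take the $u$-axis to be unstable for the flow. In case (iii) the functions $u,v$ can be chosen odd: write $H_t$ as a quadratic form in $x,y$ with even analytic coefficients, and factor it.

The separatrices of \eqref{fam} at $O$ are analytic graphs $u=\eps\psi_1(v)$ and $v=\eps\psi_2(u)$, which are odd in case (iii). Straighten them and divide the vector field by a unit. This gives $X$ with some analytic $\chi$, so that $Xz=\eps z\chi$.

Suppose that, for some $l\ge1$,
$$\chi=\alpha_1+\dots+\alpha_lz^{l-1}+z^{l-1}(\varphi(u)+\psi(v))+O(z^l),\qquad\varphi(0)=\psi(0)=0,$$
where $O(z^l)$ denotes an analytic multiple of $z^l$. This is automatic for $l=1$. Replace $v$ by $v\exp\big(\eps z^{l-1}(A(u)+B(v))\big)$, with $A(0)=B(0)=0$. Then $\chi$ is replaced by
$$\chi+z^{l-1}\big[(l-1)\eps\chi\,(A+B)+uA'-(1-\eps\chi)vB'\big].$$
Put $\alpha=\eps\alpha_1$. For $l=1$ we solve $uA'=-\varphi$ and $(1-\alpha-\eps\psi)vB'=\psi$. For $l\ge2$ we solve
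$$uA'+(l-1)\alpha A=-\varphi,\qquad (1-\alpha)vB'-(l-1)\alpha B=\psi .$$
The power series solutions converge, because for small $\eps$ the $i$-th coefficient is divided by a number larger than $i/2$.

The terms $\varphi,\psi$ are thereby removed. Expressing the powers of the old $z$ through the new one changes $\chi$ only by $O(z^l)$. So the hypothesis now holds with $l+1$. In case (iii) the functions $\chi,\varphi,\psi,A,B$ are all even, and the symmetry is preserved. After $N$ steps, a dilation of $(u,v)$ gives the required domain.
\end{proof}

Changing the signs of $u$ and $v$ if necessary, we assume that for $\mu=\mu_0$ the quadrant $u>0>v$ lies in the period annulus in case (ii), and inside the right loop in case (iii). Parametrize the sections $\Sigma=\{v=-1\}$ and $\Sigma'=\{u=1\}$ by $z$.

An orbit starting on $\Sigma$ with $z<0$ reaches $\Sigma'$. In case (iii), an orbit starting with $z>0$ reaches $\{u=-1\}=\sigma\Sigma'$, which we identify with $\Sigma'$ by $\sigma$. This identification preserves $z$. In both situations the value of $z$ at the exit is
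\begin{equation}\label{dulac}
\mathcal D(z)=z+\eps\int_0^T\Big(\sum_{j=1}^N\alpha_jz(\tau)^j+z(\tau)^{N+1}r\Big)d\tau,\qquad T=-\log|z|,
\end{equation}
where $z(\tau)$ is the value of $uv$ at time $\tau$ along the flow of $X$.

Let $G:\Sigma'\to\Sigma$ be the regular transition along the loop, composed with $\sigma$ in case (ii). It is analytic at $0$ and equals the identity for $\eps=0$. So $G^{-1}(z)=z-\eps G_1(z)$ with $G_1$ analytic.

The map $\cP=G\circ\mathcal D$ is increasing, and its iterates describe the successive crossings of $\Sigma\cup\sigma\Sigma$. A closed orbit in a thin neighborhood of the loop must cross $\Sigma\cup\sigma\Sigma$. In case (ii) it does so only at $z<0$, since otherwise it would follow an outer separatrix and leave the neighborhood. It thus gives a periodic point of $\cP$, which is a fixed point by monotonicity. Consequently the closed orbits correspond, with their multiplicities, to zeros of
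$$\delta(z)=\frac{\mathcal D(z)-G^{-1}(z)}\eps=G_1(z)+\int_0^T\Big(\sum_{j=1}^N\alpha_jz(\tau)^j+z(\tau)^{N+1}r\Big)d\tau .$$
In case (iii), $m$ is at most the number of small negative zeros of $\delta$, and $k$ is at most the number of small positive zeros.

The last expression defines $\delta$ for $\eps=0$ as well. Along an orbit, $H_t$ changes by $\eps\int\eta_{t,c}$. Therefore
\begin{equation}\label{limit}
\delta(z)\big|_{\mu=\mu_0}=\kappa'M_{c^0}(h_*+z/\kappa),
\end{equation}
where $\kappa'=\kappa$ for the interior annulus of case (iii), and $\kappa'=\kappa/2$ otherwise.

\subsection{The asymptotic expansion}

Put $\theta=z\,d/dz$. We write $O_*(|z|^e)$ for a function each of whose $\theta$-derivatives is $O(|z|^e)$. With $\alpha=\eps\alpha_1$, define the compensators
$$L_j=\int_0^Te^{j\alpha\tau}d\tau=\frac{|z|^{-j\alpha}-1}{j\alpha}\qquad(L_j=-\log|z|\ \mbox{ if }\alpha=0).$$
They tend to $+\infty$ as $(z,\alpha)\to(0,0)$, and $L_j=O_*(|z|^{-1/4})$ for small $\alpha$.

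\begin{lemma}\label{expansion}
On both sides of $z=0$, and with the same coefficients $\gamma_i(\mu)$,
$$\delta=\sum_{i=0}^{2N}\gamma_iF_i+O_*(|z|^{N+1/2}),\qquad F_{2j}=z^j,\qquad F_{2j-1}=z^jL_j+O_*(|z|^{j+1/2}).$$
\end{lemma}

\begin{proof}
Let $\gamma_{2j}$ be the Taylor coefficients of $G_1$. Put $\gamma_{2j-1}=\alpha_j$ and $F_{2j-1}=\int_0^Tz(\tau)^jd\tau$.

Let $z$ be small and complex, with $|\arg(\pm z)|<\pi/4$. Let $\tau$ run over the segment from $0$ to $T=-\log(\pm z)$, on which $|\tau|\le2\re\tau$. Then $u=-ze^\tau$ satisfies $|u|\le1$. As long as $|v|\le2$, the equation $dz(\tau)/d\tau=\eps z(\tau)\chi$ gives, for small $\eps$,
$$|\log(z(\tau)/z)|\le C|\eps||\tau|\le\tfrac18\re\tau .$$
Hence $|v|=|z(\tau)/z|e^{-\re\tau}\le1$. So the solution exists on the whole segment, is holomorphic in $z$, and satisfies $|z(\tau)|\le|z|^{7/8}$.

Since $\chi=\alpha_1+O(z(\tau))$, a second integration gives
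$$z(\tau)=ze^{\alpha\tau}\big(1+O(|z|^{3/4})\big).$$
For small $\eps$ we have $|e^{j\alpha\tau}|\le|z|^{-1/8}$ for all $j\le N+1$. Thus, in the sectors,
$$F_{2j-1}-z^j\int_0^Te^{j\alpha\tau}d\tau=O(|z|^{j+1/2}),\qquad \int_0^Tz(\tau)^{N+1}r\,d\tau=O(|z|^{N+1/2}).$$
Cauchy's inequalities turn these bounds into $O_*$ estimates on the real axis.
\end{proof}

By \eqref{limit}, $\gamma_\nu$ is the first coefficient which is nonzero at $\mu_0$. It stays away from zero for $\mu$ near $\mu_0$, so we can absorb all the later terms in $F_\nu$. Put $\xi=|z|$. We obtain
\begin{equation}\label{final}
\delta=\sum_{i=0}^\nu(\pm1)^{\lceil i/2\rceil}\gamma_i\,\Phi_i^\pm(\xi)\qquad\mbox{for }\pm z>0,
\end{equation}
where, with bounded constants $e_j=e_j(\mu)$,
$$\Phi^\pm_{2j}=\xi^j+O_*(\xi^{j+1/2}),\qquad \Phi^\pm_{2j-1}=\xi^j(L_j+e_j)+O_*(\xi^{j+1/2}).$$

\subsection{The rule of signs}

\begin{lemma}\label{descartes}
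There is $\xi_0>0$ such that, for $\mu$ near $\mu_0$ and either choice of sign, the number of zeros on $(0,\xi_0)$ of a nontrivial combination $\sum_{i\le\nu}d_i\Phi_i^\pm$, counted with multiplicity, is at most the number of sign changes in $(d_0,\dots,d_\nu)$.
\end{lemma}

\begin{proof}
We first show that the Wronskian, with respect to $\theta$, of every subfamily taken in increasing order is positive. Let $\mathbf v(j)$ be the column $(1,j,j^2,\dots)$, and let $[\Phi]$ be the column $(\Phi,\theta\Phi,\theta^2\Phi,\dots)$. For $\alpha\neq0$, and by continuity for $\alpha=0$,
$$\theta^l(\xi^jL_j)=j^l\xi^jL_j+\xi^{j-j\alpha}\,\frac{(j-j\alpha)^l-j^l}{j\alpha},\qquad \xi^{-j\alpha}=1+j\alpha L_j .$$
Therefore, as $(\xi,\mu)\to(0,\mu_0)$,
\begin{gather*}
[\Phi_{2j}]=\xi^j(\mathbf v(j)+o(1)),\qquad [\Phi_{2j-1}]=\xi^jL_j\,(\mathbf v(j)+o(1)),\\
[\Phi_{2j-1}]-(L_j+e_j)[\Phi_{2j}]=\xi^{j-j\alpha}(-\mathbf v'(j)+o(1)).
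\end{gather*}
We use the last formula when both $\Phi_{2j-1}$ and $\Phi_{2j}$ belong to the subfamily. In a determinant, the adjacent columns $(-\mathbf v'(j),\mathbf v(j))$ may be replaced by $(\mathbf v(j),\mathbf v'(j))$. So, up to a positive factor, the Wronskian tends to a confluent Vandermonde determinant with increasing nodes, which is positive.

Positivity of these Wronskians implies the rule of signs \cite[Part V]{PS}. We recall the argument, which is an induction on the number of sign changes. If there is none, the combination has no zeros. Otherwise let the first sign change occur at $d_l$. Divide by $\Phi_l$ and apply $\theta$. The functions $-\theta(\Phi_i/\Phi_l)$ for $i<l$ and $\theta(\Phi_i/\Phi_l)$ for $i>l$ again have positive Wronskians. Their coefficients $-d_0,\dots,-d_{l-1},d_{l+1},\dots,d_\nu$ have one sign change less. By Rolle's theorem at most one zero is lost.
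\end{proof}

\begin{proof}[End of the proof of Theorem \ref{loop}]
By \eqref{final} and Lemma \ref{descartes}, the numbers of small positive and small negative zeros of $\delta$ are bounded by the numbers of sign changes in the sequences
$$(\gamma_0,\gamma_1,\gamma_2,\gamma_3,\gamma_4,\dots)\quad\mbox{and}\quad(\gamma_0,-\gamma_1,-\gamma_2,\gamma_3,\gamma_4,\dots),$$
both ending at the index $\nu$. Each of these numbers is at most $\nu$.

To estimate their sum we may assume that all $\gamma_i\neq0$, since replacing a zero by a nonzero number does not decrease either count. For odd $i$, the pair of indices $(i-1,i)$ gives a sign change in exactly one of the two sequences. For even $i$ it gives at most two sign changes in all. So the sum is at most $\lceil\nu/2\rceil+2\lfloor\nu/2\rfloor=\lfloor3\nu/2\rfloor$.
\end{proof}

\section{Limit cycles}

\subsection{Upper bounds}

\begin{lemma}\label{compact}
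Let $\lambda^j\to0$, and let $\Gamma_j$ be a closed orbit of $X_{\lambda^j}$. In cases (i) and (iii) assume that $\Gamma_j$ meets $D$. Then, along a subsequence, $\Gamma_j$ tends to a center, or tends to an oval of $H$, or eventually lies in every neighborhood of the loop.
\end{lemma}

\begin{proof}
Consider first case (ii). At the rightmost point of a closed orbit we have $y=0$ and $x^3-x<0$. At the leftmost point we have $y=0$ and $x^3-x>0$. This forces $-1<x_{\min}<0<x_{\max}<1$, so the orbit lies in the strip $|x|<1$.

Choose $p_j\in\Gamma_j$ to be the rightmost point in case (ii), and a point of $D$ otherwise. We may assume that $p_j\to p$. Then $p$ is a center, or lies on an oval, or lies on the loop.

A closed orbit meets a transversal segment at most once. So if some points of $\Gamma_j$ tend to a point of an oval, then $\Gamma_j$ closes after one turn and tends to that oval.

If $p$ is a center or lies on the loop, we claim that $H\to H(p)$ uniformly on $\Gamma_j$, which proves the lemma. Otherwise, by connectedness, infinitely many $\Gamma_j$ meet a fixed regular level of $H$ near $H(p)$. The intersection points cannot accumulate on an oval, by the previous paragraph. The only other possibility is that, in case (ii), they accumulate at a point with $|x|\le1$ and $H>\frac14$. But the $X_0$-orbit of such a point leaves the closed strip, and so would $\Gamma_j$.
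\end{proof}

Suppose that one of the bounds of Theorem \ref{main} fails along a sequence $\lambda^j\to0$, $\lambda^j\ne0$. For each $j$ choose a set of closed orbits, of bounded cardinality, which violates it. Write $\beta(\lambda^j)=\eps_jc^j$ with $\eps_j>0$ and $|c^j|=1$. Passing to a subsequence, we may assume that $c^j\to c^0$ and that Lemma \ref{compact} applies to each chosen orbit.

By Theorem \ref{red}, these are closed orbits of a symmetric family with $\mu\to\mu_0=(0,0,c^0)$. Its Melnikov function $M=M_{c^0}$ is a nonzero element of $V_2$. We count the orbits according to their limits.

\emph{Ovals.} Near an oval, the displacement of $H_t$ over one turn equals $\eps\,d(h,\mu)$, where $d$ is analytic and $d(h,\mu_0)=M(h)$. So the number of closed orbits tending to the oval $H=h$ is at most the multiplicity of $h$ as a zero of $M$.

\emph{Centers.} Let $M$ vanish to order $l+1$ at a center $(x_c,0)$. The return map on the line $y=0$ is analytic in $\rho=x-x_c$ near $\rho=0$. The displacement of $H_t$ equals $\eps\rho^2d(\rho,\mu)$, where $d$ is analytic and
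$$d(\rho,\mu_0)=\rho^{-2}M(H(x_c+\rho,0)).$$
This function has a zero of order $2l$ at $\rho=0$. Each small closed orbit gives one positive and one negative zero of $d$, so there are at most $l$ such orbits.

\emph{The loop.} The remaining orbits are counted by Theorem \ref{loop}.

Altogether we have at most $Z$ orbits in case (i), and at most $Z+\nu$ in case (ii). In case (iii),
$$m\le Z_-+\nu,\qquad k\le Z_++\nu,\qquad m+k\le Z_-+Z_++\lfloor3\nu/2\rfloor .$$
Theorem \ref{zeros} with $n=2$ now gives a contradiction. Finally, \eqref{types} implies $2m+k\le5+8=13$.

\subsection{Lower bounds}

Let $0\neq M\in V_2$, and write $M=M_c$. Put $\lambda=\beta^{-1}(\eps c)$ with $\eps>0$ small. By the implicit function theorem applied to $d(h,\mu)$, each simple zero of $M$ gives a hyperbolic limit cycle of $X_\lambda$ near the corresponding oval.

In cases (i) and (ii), take $M$ vanishing at five given points of the interval. These zeros are simple by Theorem \ref{zeros}(a). In case (iii), use Theorem \ref{zeros}(c) with $n=2$ and $m=2,3,4,5$. This completes the proof of Theorem \ref{main}. \qed

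\begin{proof}[Proof of Corollary \ref{cor}]
The type $(2,6)$ gives six limit cycles tending to six fixed ovals of the exterior annulus. By Theorem \ref{main} there cannot be more.

For the eight loop, Theorem \ref{zeros}(a) gives $\nu\le5$. So by Theorem \ref{loop}, at most $2m+k\le\nu+\lfloor3\nu/2\rfloor\le12$ cycles tend to it. Theorem \ref{zeros}(c) with $m=5$ gives five negative and two positive simple zeros arbitrarily close to $0$. They produce twelve cycles in any given neighborhood of the loop.

In case (ii) we again have $\nu\le5$. Two elements of $V_2$ of equal order have a nontrivial combination which is zero or of higher order. As $\dim V_2=6$, there are elements $M^0,\dots,M^5$ of orders $0,\dots,5$. Start with $M^5$ and add successively smaller multiples of $M^4,\dots,M^0$ with suitable signs. Each step creates a new sign change arbitrarily close to $h_*$. The five resulting zeros are simple, since $Z\le5$. The upper bound is Theorem \ref{main}(ii).
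\end{proof}

\begin{remark*}
The same proof applies to the Li\'enard equation $\ddot x-x+x^3=f(x)\dot x$, where $f$ is an even polynomial of degree at most $4n+2$ with small coefficients. Here $H_t=H$, and the Melnikov functions fill $V_n$. The sharp bounds in a large disc are $m\le2n+1$, $k\le2n+2$ and $m+k\le3n+2$, with maximal total $5n+3$. For $n=0$ one recovers the three cycles of the classical picture \cite{Ca}.
\end{remark*}

\subsection{A limit cycle from infinity}

\begin{proof}[Proof of Theorem \ref{fourteen}]
In case (iii), formulas \eqref{phi} and \eqref{h2g} give
$$\tfrac{32}{65}\,h^2(4I_0-5I_2)=\phi_3-\tfrac{16}{65}\phi_4+\tfrac{272}{325}\phi_5+\tfrac{14}{65}\phi_6 .$$
By Theorem \ref{zeros}(c) we can choose $M=M_c$ close to this function, with five negative and three positive simple zeros. Then $c_5,c_6>0$. The coefficient of $h^2I_2$ in $M$ is negative, so $M(h_1)<0$ for some $h_1$ larger than all the zeros of $M$.

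Take $\lambda=\beta^{-1}(\eps c)$ with $\eps>0$ small. Then $X_\lambda$ has $13$ limit cycles inside the oval $H=h_1$, and the return map near this oval moves points inwards. One turn of an orbit, closed up by a transversal segment, therefore bounds a forward invariant open region $\Omega$. This region contains the $13$ cycles and all the equilibria.

Since $\lambda_5,\lambda_6>0$, we have $f_\lambda>0$ outside a compact set, and there $\dot H=f_\lambda y^2\ge0$. Choose $h_2$ so large that $f_\lambda>0$ on $\{H\ge h_2\}$ and $\overline\Omega\subset\{H<h_2\}$. The orbit through a point with $H=h_2$ and $y\ne0$ is not periodic. Its backward half stays in the compact set $\{H\le h_2\}\setminus\Omega$, which contains no equilibrium. By the Poincar\'e-Bendixson theorem it spirals to a closed orbit in this set. The return map of that closed orbit is analytic and is not the identity, so it is a fourteenth limit cycle.
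\end{proof}

\section{Appendix}

We collect the reduction formulas used above. Throughout, $a^2=b^2=1$. On an oval we have $y\,dy=-(ax+bx^3)dx$, so integration by parts gives
\begin{equation}\label{parts}
(k+1)\oint x^ky^{l+2}dx=(l+2)\oint(ax^{k+2}+bx^{k+4})\,y^l\,dx .
\end{equation}

Take $l=-1$ and use $y^2=2h-ax^2-\frac12bx^4$. This yields
$$(k+1)I_k=aJ_{k+2}+bJ_{k+4},\qquad 2I_k=4hJ_k-2aJ_{k+2}-bJ_{k+4}.$$
For $k=0$ and $k=2$ we get $3I_0=4hJ_0-aJ_2$, $5I_2=4hJ_2-aJ_4$ and $bJ_4=I_0-aJ_2$. These imply \eqref{PF}.

Take $l=1$. Then
$$Y_k:=\oint x^ky^3dx=\frac3{k+1}(aI_{k+2}+bI_{k+4}).$$
Comparing this with $Y_k=2hI_k-aI_{k+2}-\frac12bI_{k+4}$, we find
\begin{equation}\label{rec}
4(k+1)\,hI_k=b(k+7)I_{k+4}+2a(k+4)I_{k+2}.
\end{equation}

Take $l=3$. Then $\oint y^5dx=5(aY_2+bY_4)$ and $\oint x^2y^5dx=\frac53(aY_4+bY_6)$. The first formula gives $\phi_5$. The second gives
\begin{align*}
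\phi_3=\oint r_2\omega&=6\oint x^2y^5dx-\tfrac{39}2aY_4-19bY_6+\tfrac92I_6+\tfrac{15}2abI_8+3I_{10}\\
&=-\tfrac65I_6-\tfrac{72}{35}abI_8-\tfrac67I_{10}.
\end{align*}

Finally, in case (iii) two applications of \eqref{rec} give
$$h^2I_0=\tfrac{77}{80}I_8-\tfrac{29}{10}I_6+2I_4,\qquad h^2I_2=\tfrac{39}{112}I_{10}-\tfrac{38}{35}I_8+\tfrac45I_6 ,$$
and hence
\begin{equation}\label{h2g}
\tfrac{32}{65}\,h^2(4I_0-5I_2)=-\tfrac67I_{10}+\tfrac{10392}{2275}I_8-\tfrac{192}{25}I_6+\tfrac{256}{65}I_4 .
\end{equation}

\end{document}
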